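\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\IA}{\mathbb A}
\newcommand{\IP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ \ }
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\begin{center}
{\bf\large Real points of smooth projective schemes over the integers,\\
with applications to rationality and zero-cycles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
Good reduction at every prime is a severe restriction on a variety over
$\Q$. By Abrashkin \cite{Ab} and Fontaine \cite{Fo} it forces
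$h^{i,j}=0$ for $i\neq j$ and $i+j\leq 3$, and by Schr\"oer \cite{Sch}
it excludes Enriques surfaces. The standard smooth projective schemes
over $\Z$ are flag varieties, toric varieties, Hilbert schemes of
rational surfaces, projective bundles over these, and birational
modifications (see \cite{Ma}, \cite{BMP}, and \cite{IKTT} for recent
Fano examples). So one may ask whether a smooth projective
$\Z$-scheme with a section has to be rational over $\Q$
(cf.\ \cite{MO2}), or whether at least its real locus has to be
connected. In this note we answer both questions in the negative, by
proving a universality theorem for the real points. For every
non-empty finite simplicial complex $K$ we construct a smooth projective
$\Z$-scheme $X$ such that $K$ is a homotopy retract of $X(\R)$, with the
same number $s$ of connected components (Theorem 2). The variety $X_\Q$
is unirational over $\Q$ and rational over every $\Q_p$, but its Chow
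group of zero-cycles of degree zero is $(\Z/2)^{s-1}$ (Theorem 3). For
$s\geq2$ it is therefore not stably rational. We know of no earlier
example over $\Z$ with a disconnected real locus. Our examples are
rational over $\mathbb C$, so they say nothing on the geometric form of the
rationality question.

Throughout, $V$ denotes the lattice $E_8$, regarded as an affine space
over $\Z$, and $q$ denotes its quadratic form, which takes the value $1$
on the roots. It is positive definite, and over $\Q$ it is equivalent to
the sum of eight squares. The bilinear form $q(z+z')-q(z)-q(z')$ is
unimodular, so over any field the differential of $q$ vanishes only at
$z=0$. Thus the quadric $\{q=0\}\subset\IP^7_\Z$ is smooth over $\Z$ and
has no real point, as Buzzard observed in answer to a question of Poonen
\cite{MO1}. Unless another base is named, `smooth' means smooth over
$\Z$. By Minkowski's theorem, a connected smooth projective scheme has
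geometrically integral fibres.

\sect{0. Good compactifications for sums of eight squares}

It is classical that one can impose an inequality $f>0$ on real points
by writing $f$ as a sum of squares. The intersections of quadrics in
\cite{BM} are of this kind. We first show that this can be done without
creating bad reduction, provided that the divisor of $f$ has normal
crossings at all primes.

\head{Definition 0}
A {\it good pair} $(B,D)$ consists of a connected smooth projective scheme
$B$ and a reduced divisor $D$ on $B$, with irreducible components $D_i$,
such that each intersection $D_I=\bigcap_{i\in I}D_i$ is empty or smooth
of pure codimension $|I|$. The connected components of the $D_I$, for
$I\neq\emptyset$, are the {\it strata}. A rational function on $B$ is
{\it monomial} if its divisor is supported on $D$. An open subscheme of
$B$ is {\it admissible} if its complement is a union of components of $D$.

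\medskip
At each point of $B$, local equations for the $D_i$ through this point
form part of a system of \'etale coordinates over $\Z$. Products of good
pairs are good, and a pair stays good if we omit some components of $D$.
If we blow up a stratum and replace $D$ by its reduced inverse image, we
again get a good pair: if the centre is $y_1=\ldots=y_r=0$, then a typical
chart has the coordinates $y_1,y_2/y_1,\ldots,y_r/y_1,y_{r+1},\ldots$.
We call a derivation $\theta$ of $\cO_B$ {\it logarithmic} if it preserves
the ideal of every $D_i$. The formula
$$
\theta(y_i/y_1)=(y_i/y_1)\,(\theta y_i/y_i-\theta y_1/y_1)
$$
shows that it extends to a logarithmic derivation on the blow-up.

\head{Theorem 0}
{\it Let $(B,D)$ be a good pair, let $f_1,\ldots,f_k$ be units on
$T=B\setminus D$, and let
$$
U=\{(b,z_1,\ldots,z_k)\in T\times V^k \mid q(z_a)=f_a(b)
\ \mbox{ for } a=1,\ldots,k\}.
$$
Then there is a good pair $(X,E)$ with $X\setminus E=U$, such that the
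projection $U\to T$ extends to a morphism $X\to B$.}

\head{Proof}
Units stay units under pull-back, so by induction we may assume $k=1$.
Write $f=f_1$.

\smallskip\noindent
1) Call a component of $D$ odd if $f$ has odd order along it. If two odd
components meet, we blow up a connected component of their intersection.
The exceptional divisor is not odd, so the number of strata of
codimension $2$ lying on two odd components goes down by one. After
finitely many steps, which do not change $T$, we have
$$
\dv(f)=\Delta+2G,
$$
where $\Delta$ is a disjoint union of components of $D$, and $G$ is
supported on $D$.

\smallskip\noindent
2) In the bundle of lines in $(V\otimes\cO_B)\oplus\cO_B(G)$, let $Y$ be
the hypersurface $q(z)=fw^2$. If $w_0$ is a local generator of $\cO_B(G)$,
then $\delta=fw_0^2$ is a local equation for $\Delta$. So, locally on $B$,
the scheme $Y$ is the quadric
$$
q(z)=\delta w^2 \quad\mbox{ in } \IP^8_B .
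$$
It is projective and connected. The divisor $Y_\infty=\{w=0\}$ is the
product of $B$ and the quadric $\{q=0\}$, and $U$ is the complement in
$Y$ of $Y_\infty$ and of the inverse image of $D$.

Let $\Sigma=Y\cap\{z=0\}$. It maps isomorphically onto $\Delta$ and does
not meet $Y_\infty$. Since $dq$ vanishes only at the origin, both
$Y\setminus\Sigma$ and $Y_\infty$ are smooth over $B$. Hence, away from
$\Sigma$, the scheme $Y$ is smooth and the boundary $Y\setminus U$ has
normal crossings relative to $\Z$.

\smallskip\noindent
3) Consider a point of $\Sigma$. Near its image in $B$ choose \'etale
coordinates $y_1=\delta,y_2,\ldots,y_n$ such that each component of $D$
through this image is given by one of the equations $y_i=0$. In the chart
$w=1$ the equation of $Y$ is $y_1=q(z)$. Hence $Y$ is smooth, with \'etale
coordinates $y_2,\ldots,y_n$ and the eight coordinates of $z$. The inverse
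image of $\Delta$ is the divisor $q(z)=0$, which has an ordinary quadratic
singularity along $\Sigma$.

Let $X$ be the blow-up of $Y$ in $\Sigma$. (The blow-up of such
singularities over a discrete valuation ring is described in
\cite[\S3]{JS}.) In a standard chart we have $z=ez'$, where one coordinate
of $z'$ is equal to $1$, and
$$
y_1=e^2\,q(z').
$$
Here $e=0$ is the exceptional divisor, and $q(z')=0$ is the strict
transform of the inverse image of $\Delta$. Since $\{q=0\}\subset\IP^7_\Z$
is smooth, the functions $e,q(z'),y_2,\ldots,y_n$ form part of an \'etale
coordinate system wherever $q(z')=0$. So $E=X\setminus U$ has normal
crossings relative to $\Z$. Its components are $Y_\infty$, the exceptional
divisors, and the strict transforms of the inverse images of the $D_i$,
and we have seen that these are smooth. \eop

\medskip
In the situation of Theorem 0, let $\Omega\subset T(\R)$ be the set where
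all $f_a$ are positive. Rescaling $z_a$ by $\sqrt{f_a}$, we get
$$
U(\R)\cong\Omega\times(S^7)^k. \leqno(0.1)
$$
Moreover $U(\R)$ is dense in $X(\R)$, because $X_\R$ is smooth.

The following pair will be our building block. Let $x,y$ be the
coordinates on $\IP^1_\Z\times\IP^1_\Z$, and consider the seven curves
$x=0,1,\infty$, \ $y=0,1,\infty$ and $x=y$. In every fibre they are smooth
and pairwise transversal, and three of them meet only along the disjoint
sections $(0,0)$, $(1,1)$ and $(\infty,\infty)$. Blowing up these sections
and taking the reduced inverse image of the curves, we obtain a good pair
$(B_0,D_0)$. (This is $\overline M_{0,5}$ with its boundary.) In $\R^2$ let
$$
W=\{x>0,\ y<1\},\qquad A=\{0<x<y<1\},\qquad A'=\{x>1,\ y<0\}.
$$
These sets are convex, and $A,A'\subset W$. The closures of $A$ and $A'$
in $\IP^1(\R)\times\IP^1(\R)$ are
$$
\overline A=\{0\leq x\leq y\leq1\}\quad\mbox{ and }\quad
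\overline{A'}=[1,\infty]\times[-\infty,0], \leqno(0.2)
$$
and they are disjoint.

\head{Corollary 0}
{\it The $\Z$-scheme defined by
$$
q(z_1)=x,\quad q(z_2)=1-y,\quad q(z_3)=y(1-x),\quad q(z_4)=y(y-x)
$$
is birational to a smooth projective $\Z$-scheme $X$, of relative
dimension $30$, for which $X(\R)$ has exactly two connected components.}

\head{Proof}
Apply Theorem 0 to $(B_0,D_0)$ and the four functions on the right.
Distinguishing the cases $y>0$ and $y<0$, one finds $\Omega=A\cup A'$. By
(0.1), the dense subset $U(\R)$ of $X(\R)$ has two components. They lie in
different components of $X(\R)$, because $X(\R)$ maps continuously to the
disjoint union $\overline A\cup\overline{A'}$. \eop

\head{Remark 0}
The usual examples with two real components are the conic bundles
$z_1^2+z_2^2=f(t)$, where $f$ has four real zeros. Replacing $z_1^2+z_2^2$
by $q$ is not enough to make the above proof work for them, since four
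sections of $\IP^1_\Z$ cannot be disjoint modulo $2$. This is why we have
to work over bases of higher dimension.

\sect{1. Good hypersurfaces with generic coefficients}

Theorem 0 imposes several inequalities at once. To get arbitrary homotopy
types we also have to impose that at least one of the functions
$f_1,\ldots,f_m$ is positive. This means that $\sum t_jf_j>0$ for suitable
$t_j>0$. Over $\Z$ one cannot expect to find constants $t_j$ for which the
hypersurface $\sum t_jf_j=0$ is transversal to the boundary at all primes.
But the following Bertini theorem holds if the $t_j$ are kept as
variables, and if the compactification is modified.

\head{Theorem 1}
{\it Let $(B,D)$ be a good pair, let $T\subset B$ be admissible, and let
$f_1,\ldots,f_m$ be monomial functions which are regular on $T$. Put
$g=\sum_j t_jf_j$ and
$$
T'=\{(b,t)\in T\times\Gm^m\mid g(b,t)\neq0\}.
$$
Then there is a good pair $(B',D')$ which contains $T'$ as an admissible
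open subscheme, such that $T'\to T$ extends to a morphism $B'\to B$ and
$D'$ contains the inverse image of $D$.}

\medskip
The functions $f_j$ may have zeros on $T$, and it will be essential that
these are not removed. So the proof needs a principalization of monomial
ideals with control of the centres. The first lemma is essentially
Goward's algorithm \cite{Go}. In both lemmas we keep the name of a divisor
for its pull-backs.

\head{Lemma 1}
{\it Let $(B,D)$ be a good pair, and let $E,E'$ be effective divisors
supported on $D$. After finitely many blow-ups of strata lying over
$E\cap E'$, the ideal $\cO(-E)+\cO(-E')$ becomes invertible. It is then
equal to $\cO(-\min(E,E'))$.}

\head{Proof}
Write $E-E'=\sum a_iD_i$. Call a component of $D_i\cap D_j$ bad if
$a_i>0>a_j$, and call $a_i-a_j$ its weight. Bad strata lie in $E\cap E'$.
If there are none, then $E\leq E'$ or $E'\leq E$ near each point, and we
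are done.

Otherwise blow up a bad stratum $S\subset D_i\cap D_j$ of maximal weight
$\mu$. The exceptional divisor gets the coefficient $a=a_i+a_j$, and
$a_j<a<a_i$. The new strata of codimension $2$ are the strict transforms
of the old ones other than $S$, and the components of the intersections of
the exceptional divisor with the strict transforms of those $D_l$ which
meet $S$. Such a $D_l$ meets $D_i$ and $D_j$. If $a>0>a_l$, then
$a-a_l<a_i-a_l\leq\mu$. If $a_l>0>a$, then $a_l-a<a_l-a_j\leq\mu$. So no
weight above $\mu$ appears, and the number of bad strata of weight $\mu$
goes down. The lemma follows by induction. \eop

\head{Lemma 2}
{\it Let $(B,D)$ be a good pair, let $E_1,\ldots,E_m$ be effective divisors
supported on $D$, and let $Z=E_1\cap\ldots\cap E_m$. After finitely many
blow-ups of strata lying over $Z$, the ideal $\cJ=\sum_j\cO(-E_j)$ becomes
invertible.}

\head{Proof}
As a set, $Z$ is the union of a divisor and of strata $S_1,\ldots,S_r$ of
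codimension $\geq2$. If we blow up $S_1$, the inverse image of $Z$ is the
union of a divisor and of the strict transforms of $S_2,\ldots,S_r$, which
are strata or empty. So we may assume that $Z$ is the support of a reduced
divisor $G$.

Then $\cJ\supset\cO(-\nu G)$ for some $\nu>0$. Apply Lemma 1 to the pairs
$(E_j,\nu G)$, one after the other. All centres lie over $Z$, and we reach
$$
\cJ=\sum_j\bigl(\cO(-E_j)+\cO(-\nu G)\bigr)=\sum_j\cO(-G_j),
\qquad G_j=\min(E_j,\nu G).
$$
Now all the $G_j$ lie over $Z$. It remains to apply Lemma 1 to
$(G_1,G_2)$, then to $(\min(G_1,G_2),G_3)$, and so on. \eop

\head{Proof of Theorem 1}
Let $(B_1,D_1)$ be the product of $(B,D)$ with $m$ copies of
$(\IP^1_\Z,\{0,\infty\})$, and let $T_1=T\times\Gm^m$. The functions
$\varphi_j=t_jf_j$ are monomial on $B_1$ and regular on $T_1$. Choose an
effective divisor $P$, supported on $B_1\setminus T_1$, such that all
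$E_j=\dv(\varphi_j)+P$ are effective, and let $Z=\bigcap_jE_j$. Lemma 2
gives a good pair $(B',D_2)$ and a morphism $\pi:B'\to B_1$, which is an
isomorphism over $B_1\setminus Z$, such that
$$
\pi^*E_j=M+E_j',\qquad \supp M=\pi^{-1}(Z),\qquad
E_1'\cap\ldots\cap E_m'=\emptyset
$$
with effective divisors $M$ and $E_j'$. On $B'\setminus E_j'$ the
quotients $\varphi_l/\varphi_j$ are regular, and hence so is
$h_j=g/\varphi_j$. The $h_j$ differ by units on the overlaps, so they
define an effective divisor $H$ on $B'$, and
$$
\dv(g)=H+M-\pi^*P. \leqno(1.1)
$$

\head{Claim} {\it The pair $(B',D')$ with $D'=D_2\cup H$ is good.}

\smallskip
The derivation $\theta_j=t_j\,\partial/\partial t_j$ is logarithmic on
$(B_1,D_1)$, hence on $(B',D_2)$. We have $\theta_j\varphi_j=\varphi_j$ and
$\theta_jg=\varphi_j$, so
$$
\theta_jh_j=1-h_j .
$$
Let $u$ be a point of $H$, choose $j$ with $u\notin E_j'$, and let
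$y_1,\ldots,y_r$ be local equations for the components of $D_2$ through
$u$. Viewed as a linear form on $\Omega^1_{B'/\Z}\otimes k(u)$, the
derivation $\theta_j$ vanishes on $dy_1,\ldots,dy_r$ and takes the value
$1$ on $dh_j$. Thus $dy_1,\ldots,dy_r,dh_j$ are linearly independent at
$u$, whatever the characteristic of $k(u)$. This proves the claim.

\smallskip
On $Z\cap T_1$ all $\varphi_j$ vanish, and hence so does $g$. Therefore
$T'$ does not meet $Z$, and $\pi$ is an isomorphism over $T'$. By (1.1) the
complement of $T'$ in $B'$ is
$\pi^{-1}(B_1\setminus T_1)\cup\supp M\cup H$, which is a union of
components of $D'$. \eop

\sect{2. The real points of smooth projective schemes over $\Z$}

By Nash and Tognoli, every closed manifold is the real locus of a smooth
projective variety; for models over $\Q$ see \cite{GS}. These constructions
use approximation and give no control of the primes of bad reduction. Over
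$\Z$ we prove:

\head{Theorem 2}
{\it Let $K$ be a non-empty finite simplicial complex. Then there are a
connected smooth projective $\Z$-scheme $X$ and continuous maps
$$
|K|\stackrel{\iota}{\longrightarrow}X(\R)\stackrel{r}{\longrightarrow}|K|
$$
such that $r\iota$ is homotopic to the identity and $r$ induces a
bijection on connected components.}

\medskip
The proof is divided into four steps. Let $1,\ldots,n$ be the vertices of
$K$. We regard $K$ as a set of subsets of $\{1,\ldots,n\}$, which contains
the empty set.

\head{(2.1)}
We first describe $K$ by inequalities. Write $p_i=(x_i,y_i)$, and let
$\Lambda$ be the set of those $(p_1,\ldots,p_n)\in W^n$ for which
\begin{itemize}
\item[(a)] $p_i\in A$ for some $i$, and
\item[(b)] for every subset $\sigma\notin K$ there is an $i\in\sigma$
with $p_i\in A'$.
\end{itemize}
Consider the following finitely many families of functions, which we call
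{\it clauses}. The first one is $(y_1-x_1,\ldots,y_n-x_n)$. The others are
the families $(e_i)_{i\in\sigma}$, for all $\sigma\notin K$ and all choices
of $e_i\in\{x_i-1,\,-y_i\}$. Inside $W$, the set $A$ is given by $y-x>0$,
and $A'$ is given by $x-1>0$ and $-y>0$. By the distributive law,
$\Lambda$ is the set of points of $W^n$ at which every clause has a
positive member.

\head{(2.2)}
For each clause $c=(f_{c,j})_j$ we introduce new variables $t_{c,j}$, and
put $g_c=\sum_jt_{c,j}f_{c,j}$. Let $\IA^N_\Z$ be the affine space with the
coordinates $x_i,y_i,t_{c,j}$. Let $F_1,\ldots,F_k$ be the list of all the
polynomials
$$
x_i,\qquad 1-y_i,\qquad t_{c,j},\qquad g_c,
$$
and let $T\subset\IA^N_\Z$ be the open subscheme where they are invertible.

The scheme $T_0=\Spec\Z[x,y,x^{-1},(1-y)^{-1}]$ is admissible in
$(B_0,D_0)$, because the three sections blown up in \S0 lie in its
complement. So $T_0^n$ is admissible in $(B_0,D_0)^n$. All members of
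clauses are monomial on this pair and regular on $T_0^n$. Both properties
persist after an application of Theorem 1. Applying that theorem once for
every clause, we embed $T$ as an admissible open subscheme into a good pair
$(B,D)$ with a morphism $B\to B_0^n$. After omitting some components of $D$
we have $T=B\setminus D$.

Now Theorem 0 gives a smooth projective compactification $X$ of
$$
U=\{(b,z_1,\ldots,z_k)\in T\times V^k\mid q(z_a)=F_a(b)
\ \mbox{ for } a=1,\ldots,k\},
$$
such that the functions $x_i,y_i$ define a morphism
$\mathrm{pr}:X\to(\IP^1_\Z\times\IP^1_\Z)^n$.

\head{(2.3)}
Let $\Omega\subset\R^N$ be the open set where all $F_a$ are positive. By
(2.1), the projection $\Omega\to W^n$ has the image $\Lambda$, and its
fibres are convex. Near each point of $\Lambda$ there is a section with
constant $t_{c,j}$. A partition of unity gives a continuous section over
$\Lambda$, and $\Omega$ retracts onto it along straight lines. So
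$\Omega\to\Lambda$ is a homotopy equivalence.

We compare $\Lambda$ with the cubical model of $K$,
$$
K^\square=\{u\in[0,1]^n\mid \max_iu_i=1,\ \ \{i\mid u_i\neq0\}\in K\}.
$$
This is a closed subset of the cube, and $u\mapsto u/\sum u_i$ maps it
homeomorphically onto $|K|$. Let $\overline W$ be the closure of $W$ in
$\IP^1(\R)\times\IP^1(\R)$. By (0.2) there is a continuous function
$\rho:\overline W\to[0,1]$ which is $1$ on $\overline A$ and $0$ on
$\overline{A'}$. Choose a path $\gamma:[0,1]\to W$ with $\gamma(0)\in A'$
and $\gamma(1)\in A$. Let $\rho^n$ and $\gamma^n$ be the maps obtained by
applying $\rho$ and $\gamma$ to each coordinate.

\head{Claim} {\it The maps $\rho^n:\Lambda\to K^\square$ and
$\gamma^n:K^\square\to\Lambda$ are well defined, and are mutually inverse
homotopy equivalences.}

\smallskip
Let $p\in\Lambda$. By (a), some $\rho(p_i)$ is $1$. The set
$\{i\mid\rho(p_i)\neq0\}$ contains no $i$ with $p_i\in A'$, so it belongs
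to $K$ by (b). Conversely, let $u\in K^\square$. Some $u_i$ is $1$, and
every $\sigma\notin K$ contains an $i$ with $u_i=0$. So
$\gamma^n(u)\in\Lambda$.

The linear homotopy from the identity of $[0,1]$ to $\rho\gamma$ fixes $0$
and $1$. Applied to each coordinate, it therefore preserves $K^\square$.
The linear homotopy from the identity of $W$ to $\gamma\rho$ preserves $W$,
$A$ and $A'$, since these sets are convex and $\gamma\rho$ maps each of
them into itself. Applied to each $p_i$, it therefore preserves $\Lambda$.
This proves the claim.

\head{(2.4)}
Since $U(\R)$ is dense in $X(\R)$, the map $\mathrm{pr}$ sends $X(\R)$ into
the closure of $\Lambda$ in $\overline W^n$. Since $K^\square$ is closed,
we obtain a continuous map
$$
r=\rho^n\circ\mathrm{pr}:X(\R)\longrightarrow K^\square\cong|K|.
$$
By (0.1) and (2.3), its restriction to $U(\R)\cong\Omega\times(S^7)^k$ is
the projection to $\Omega$ followed by a homotopy equivalence. Composing a
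homotopy inverse of the latter with a constant section of the projection,
we get $\iota$. Moreover, the composite
$$
\pi_0(U(\R))\longrightarrow\pi_0(X(\R))\longrightarrow\pi_0(|K|)
$$
is bijective, and the first map is surjective by density. Hence both maps
are bijective, and Theorem 2 is proved. \eop

\head{Corollary 1}
{\it The real locus of a connected smooth projective $\Z$-scheme can have
any number of connected components. Every finitely presented group is a
retract of $\pi_1(X(\R))$ for some smooth projective $\Z$-scheme $X$ with
connected real locus.}

\sect{3. Application to rationality and zero-cycles}

Let $K$ be a finite simplicial complex with $s\geq1$ connected components,
and keep the notations $F_a$, $T$, $U$, $X$ and $\Omega$ of \S2. For a
proper variety $Y$ let $A_0(Y)\subset CH_0(Y)$ be the group of zero-cycles
of degree zero modulo rational equivalence. Recall that two rational points
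are $R$-equivalent if they can be joined by a chain of maps $\IP^1\to Y$
defined over the ground field. By Colliot-Th\'el\`ene and Ischebeck
\cite{CTI} there is a homomorphism
$$
cl:CH_0(X_\Q)\longrightarrow CH_0(X_\R)\longrightarrow H_0(X(\R),\Z/2)
=(\Z/2)^s,
$$
which sends a closed point to the sum of the classes of the real points
lying over it.

\head{Theorem 3}
{\it {\rm(1)} The variety $X_L$ is rational over $L$ whenever $L$ is a
field of positive characteristic, a $p$-adic field, or a totally imaginary
number field.

\smallskip
{\rm(2)} The variety $X_\Q$ is unirational over $\Q$.

\smallskip
{\rm(3)} Every component of $X(\R)$ contains a point of $U(\Q)$. Two points
of $U(\Q)$ are $R$-equivalent on $X_\Q$ if and only if they lie in the same
component of $X(\R)$.

\smallskip
{\rm(4)} The map $cl$ induces an isomorphism
$A_0(X_\Q)\cong\widetilde H_0(X(\R),\Z/2)\cong(\Z/2)^{s-1}$.}

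\medskip
For (3) and (4) we lift curves from $\IA^N$ to $X$. We use the following
theorem of Colliot-Th\'el\`ene \cite{CT1}, which rests on Kato's Hasse
principle: in the function field of a curve over a number field, every sum
of squares is a sum of at most seven squares.

\head{Lemma 3}
{\it Let $C$ be a smooth projective geometrically integral curve over $\Q$,
and let $\phi:C\dashrightarrow\IA^N_\Q$ be a rational map which is defined
on $C(\R)$ and maps $C(\R)$ into $\Omega$. Let $c_1,\ldots,c_l$ $(l\geq1)$
be distinct closed points of $C$ at which $\phi$ is defined, and let
$u_i\in U(\Q(c_i))$ lie over $\phi(c_i)$. Then there is a morphism
$\psi:C\to X_\Q$ with $\psi(c_i)=u_i$ for all $i$.}

\head{Proof}
The functions $F_a\circ\phi$ are non-zero, since they do not vanish at
$c_1$, and they are positive on $C(\R)$. By Artin's theorem they are sums
of squares in $\Q(C)$, and by the result just quoted they are represented
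by $q$. Hence the pull-back of $U\to T$ to $\Q(C)$ is a product of smooth
affine quadrics with rational points. It is therefore rational, and
satisfies weak approximation at the places $c_i$. Since $U\to T$ is smooth,
$u_i$ lifts to a point over the completed local ring of $C$ at $c_i$.
Approximating these points, we get a rational lift of $\phi$ to $U$ which
is defined at the $c_i$ and has the values $u_i$ there. It extends to $C$
because $X$ is proper. \eop

\head{Proof of Theorem 3}
(1) Over each of these fields $q$ is isotropic, so it can be written as
$v_1v_2+q'(v_3,\ldots,v_8)$. Each equation $q(z_a)=F_a$ can then be solved
for one variable, and the dense open subscheme $U_L$ of $X_L$ is rational.

\smallskip
(2) It suffices to embed $\Q(T)$ into a purely transcendental extension
$L$ of $\Q$ in which all $F_a$ are squares. Indeed, the quadrics
$q(z_a)=F_a$ then have $L$-points and are rational over $L$, so that
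$\Q(U)$ embeds into a purely transcendental extension of $L$.

We cover the $(x_1,y_1)$-plane by the rational surface
$\xi^2+\eta^2+\zeta^2=1$, putting $x_1=\xi^2$ and $1-y_1=\eta^2$, so that
$y_1-x_1=\zeta^2$. For $i\neq1$ we cover the $(x_i,y_i)$-plane by the
product of the hyperbolas $\xi^2-\xi'^2=1$ and $\eta^2-\eta'^2=1$, putting
$x_i=\xi^2$ and $1-y_i=\eta^2$, so that $x_i-1=\xi'^2$ and $-y_i=\eta'^2$.
In the function field of the product of these surfaces, all $x_i$ and
$1-y_i$ are squares. Moreover every clause has a member which is a square,
because every $\sigma\notin K$ contains some $i\neq1$. Number the members
of the clause $c$ so that $f_{c,1}=\alpha^2$. With new variables $v$ and
$\tau_j$ $(j\geq2)$ put
$$
t_{c,j}=\tau_j^2\quad(j\geq2),\qquad h=\sum_{j\geq2}t_{c,j}f_{c,j},
\qquad t_{c,1}=\Bigl(\frac{v^2-h}{2\alpha v}\Bigr)^2 .
$$
Then the $t_{c,j}$ are algebraically independent squares, and
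$g_c=\bigl((v^2+h)/2v\bigr)^2$. Doing this for every clause we obtain $L$.

\smallskip
(3) By (0.1) and (2.4), the components of $X(\R)$, $U(\R)$ and $\Omega$
correspond to each other. Every component of $\Omega$ contains a point of
$\Q^N$, and such a point lifts to $U(\Q)$ by the four squares theorem.
Points which are $R$-equivalent lie in the same component, since
$\IP^1(\R)$ is connected.

Conversely, let $u,u'\in U(\Q)$ lie in the same component, and let
$b,b'\in\Omega$ be their images. A smooth path from $b$ to $b'$ in $\Omega$
can be written as
$$
\lambda(v)=(1-v)\,b+v\,b'+v(1-v)\,\kappa(v)\qquad(0\leq v\leq1)
$$
with $\kappa$ continuous. Since $\Omega$ is open, the Weierstrass
approximation theorem allows us to assume that $\kappa$ is a polynomial map
with rational coefficients. Now apply Lemma 3 to $C=\IP^1$, the map
$\phi(v)=\lambda\bigl(v^2/(1+v^2)\bigr)$, and the points $0$ and $\infty$.

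\smallskip
(4) Choose points $P_1,\ldots,P_s\in U(\Q)$, one in each component of
$X(\R)$. By (3), every point of $U(\Q)$ is rationally equivalent to some
$P_i$. Let $L=\Q(\sqrt{-1})$. By (1), all $L$-rational points of $X_L$ are
rationally equivalent. Pushing forward to $X_\Q$, we see that the cycle
defined by any $L$-valued point of $X$ is equivalent to $2P_1$. In
particular $2P_i\sim2P_1$. The classes $cl(P_i-P_1)$, for $i\geq2$, form a
basis of $\widetilde H_0(X(\R),\Z/2)$. So it remains to prove the following.

\head{Claim} {\it The points $P_1,\ldots,P_s$ generate $CH_0(X_\Q)$.}

\smallskip
Since $X_\Q$ is smooth, $CH_0(X_\Q)$ is generated by the closed points of
$U_\Q$. Let $P$ be such a point. Write its residue field as
$\Q(\vartheta)=\Q[v]/(f)$, with $f$ monic of degree $d$, and choose
$\lambda\in\Q[v]^N$ such that $\lambda(\vartheta)$ is the image of $P$ in
$T(\Q(\vartheta))$. Then $\lambda$ maps the real roots of $f$ into
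$\Omega$, and all complex roots of $f$ into $T(\mathbb C)$.

Move every real root of $f$ to a different, nearby rational number, and
every pair of conjugate non-real roots to a different, nearby conjugate
pair in $L$. Let $h\in\Q[v]$ be the monic polynomial of degree $d$ with
these new roots. If they are close enough to the old ones, then:
\begin{itemize}
\item[(i)] $fh$ is squarefree, and $\lambda$ maps the roots of $h$ into
$T(\mathbb C)$;
\item[(ii)] the set of $v\in\R$ with $f(v)h(v)\leq0$ is the union of the
closed intervals between corresponding real roots of $f$ and $h$, and
$\lambda$ maps it into $\Omega$.
\end{itemize}
Let $C$ be the smooth projective curve with the affine equation
$$
w^2=-f(v)h(v),
$$
and let $\phi=\lambda(v)$. The curve $C$ is geometrically integral and has
no real point at infinity. By (ii), $\phi$ maps $C(\R)$ into $\Omega$. Let
$c$ be the closed point of $C$ with $f(v)=0$, whose residue field is
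$\Q(\vartheta)$. Let $c_1,\ldots,c_l$ be the closed points with $h(v)=0$,
whose residue fields are $\Q$ or $L$. Then
$$
\dv(w/h)=c-(c_1+\ldots+c_l).
$$
Each $\phi(c_i)$ lifts to a point $u_i\in U(\Q(c_i))$. For the rational
$c_i$ this follows from (ii) and the four squares theorem. For the others
it follows from (i), because $q$ is isotropic over $L$ and so represents
every element of $L$. Lemma 3 now gives a morphism $\psi:C\to X_\Q$ with
$\psi(c)=P$ and $\psi(c_i)=u_i$. Hence
$$
P=\psi_*c\sim\psi_*c_1+\ldots+\psi_*c_l,
$$
and each term on the right is equivalent to some $P_i$ or to $2P_1$. This
proves the claim and the theorem. \eop

\medskip
For a smooth projective real variety, the number of components of the real
locus is a stable birational invariant, and the real locus is connected if
the variety is retract rational \cite[Th\'eor\`eme 3.31]{CT2}. Together
with Theorems 2 and 3 this gives:

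\head{Corollary 2}
{\it There are smooth projective $\Z$-schemes with a section whose generic
fibres are unirational over $\Q$ and rational over every $\Q_p$, but are
not retract rational, and hence not stably rational, over $\Q$ or $\R$.
They form infinitely many stable birational classes, and every finite
elementary abelian $2$-group occurs as the group $A_0$ of a geometrically
rational variety over $\Q$ with good reduction everywhere.}

\head{Remarks 1}
(i) The blow-ups in \S0 and \S1 change the real locus, so $r$ is in general
not a homotopy equivalence. Also, the dimension of $X$ grows with $K$. We
do not know whether $s$ is bounded in a fixed dimension.

(ii) In our examples every real component contains rational points. They
leave open whether a smooth projective $\Z$-scheme with points over all
completions of $\Q$ must have a section.

\end{document}
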